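\documentclass[reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Resonant phases for EKGM systems]
{Resonant phases and a priori bounds for\\
critical electrostatic Klein-Gordon-Maxwell\\
systems with arbitrary mass potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the stable phases of the energy critical electrostatic Klein-Gordon-Maxwell system on any closed $3$-manifold, with no smallness assumption on the mass potential. A phase is unstable exactly when its square is a critical value of the ground state energy of finitely many point scatterers. Hence a priori bounds hold outside a set of phases of Hausdorff dimension zero, which is finite for analytic data. Resonant phases occur on every closed $3$-manifold once the mass is large, and we prove a Weyl law for a distinguished sequence of them.
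\end{abstract}

\maketitle

Standing waves $ue^{i\omega t}$ of a charged scalar field which interacts with its own electric field are described by the electrostatic Klein-Gordon-Maxwell system. In three space dimensions the quintic nonlinearity is energy critical, and the basic question is then whether the phase $\omega$ controls the amplitude $u$. Druet and Hebey \cite{DH} showed that it does when the mass potential, less the square of the phase, lies below the potential of the conformal Laplacian. Hebey and Wei \cite{HW} found exceptional phases on the round sphere for which it does not. We treat here all manifolds and all mass potentials.

Let $(M,g)$ be a smooth closed connected Riemannian $3$-manifold, with distance $d_g$, and let $\Delta_g=-\mathrm{div}_g\nabla$. Let $a>0$ be a smooth function and $\omega_a=\sqrt{\min_M a}$. For $q>0$, $\lambda>0$ and $\omega\in(-\omega_a,\omega_a)$ we consider
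\begin{equation}\label{Sys}
\begin{cases}
\Delta_gu+au=u^5+\omega^2(qv-1)^2u\\
\Delta_gv+(\lambda+q^2u^2)v=qu^2 .
\end{cases}
\end{equation}
A solution is always a pair of smooth positive functions. Let $X$ be one of $C^0$, $C^{0,\theta}$, $C^\infty$. We say that $\omega$ is \emph{stable in $X$} if $(u_\alpha)_\alpha$ is bounded in $L^\infty$ whenever $(u_\alpha,v_\alpha)$ solves \eqref{Sys} with phases $\omega_\alpha\to\omega$ and smooth potentials $a_\alpha\to a$ in $X$. We say that $\omega$ is \emph{resonant} if this fails for a sequence with $a_\alpha=a$. Resonance is thus the failure of phase stability in the sense of \cite{DH}.

The answer is expressed through a linear problem. Let $\Lambda_1\ge\omega_a^2$ be the first eigenvalue of $\Delta_g+a$. For $s<\Lambda_1$, let $G_s$ be the Green's function of $\Delta_g+a-s$, and let
$$R_s(y)=\lim_{z\to y}\Bigl(G_s(y,z)-\frac{1}{4\pi d_g(y,z)}\Bigr).$$
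Let $\cX_k$ be the manifold of $k$-tuples $x=(x_1,\dots,x_k)$ of distinct points of $M$. We define a symmetric $k\times k$ matrix $\cM(x,s)$ by
\begin{equation}\label{DefM}
\cM_{ii}=R_s(x_i),\qquad \cM_{ij}=G_s(x_i,x_j)\quad\text{for } i\ne j .
\end{equation}
By Lemma \ref{LemE} below, its largest eigenvalue vanishes for exactly one value $s=E_k(x)$. The function $E_k:\cX_k\to\R$ is smooth and attains its maximum. We set
\begin{equation}\label{DefC}
\cC=\bigcup_{k\ge1}\bigl\{\text{critical values of }E_k\bigr\},\qquad e_k=\max_{\cX_k}E_k .
\end{equation}
These do not depend on $q$ or $\lambda$, and $e_1>e_2>\cdots$. A critical value $s$ of $E_k$ is \emph{essential} if there are regular values $s_-<s<s_+$, arbitrarily close to $s$, such that
\begin{equation}\label{Ess}
H_*\bigl(\{E_k\ge s_-\},\{E_k\ge s_+\};\mathbb{Z}_2\bigr)\ne0 .
\end{equation}
The value $e_k$ is always essential. If $E_k$ is a Morse function, so are all its critical values. The main theorem is the following.

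\begin{thm}\label{Main}
Let $(M,g)$ be a smooth closed connected Riemannian $3$-manifold, $a>0$ be smooth, $q,\lambda>0$, and $\omega\in(-\omega_a,\omega_a)$.

(i) If $\omega^2\notin\cC$, then $\omega$ is stable in $C^{0,\theta}$ for all $\theta\in(0,1)$. If $\omega^2\in\cC$, then $\omega$ is not stable in $C^\infty$.

(ii) If $\omega\ne0$ and $\omega^2$ is an essential critical value of $E_k$, then $\omega$ is resonant. The solutions can be chosen to concentrate at $k$ points which form a critical point of $E_k$ at the level $\omega^2$.

(iii) The set $\cC\cap[0,+\infty)$ is compact and has Hausdorff dimension zero. If $g$ and $a$ are real analytic, or if all the $E_k$'s are Morse functions, then this set is finite, and for any compact $K\subset(-\omega_a,\omega_a)$ there is $C>0$ such that
\begin{equation}\label{Resolv}
\max_Mu\le C\bigl(1+\mathrm{dist}(\omega^2,\cC)^{-1/2}\bigr)
\end{equation}
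for all $\omega\in K$ and all solutions $(u,v)$ of \eqref{Sys}.
\end{thm}

The second theorem counts the resonances which come from the $e_k$'s.

\begin{thm}\label{Weyl}
There is a universal constant $\gamma\in(0,+\infty)$ with the following property. Let $b>0$ be smooth on $(M,g)$, let $a=m^2b$, and let $\tau<\min_Mb$. Then
\begin{equation}\label{WeylEq}
\lim_{m\to+\infty}\frac1{m^3}\,\#\bigl\{k:\ e_k\ge m^2\tau\bigr\}=\gamma\int_M(b-\tau)^{3/2}dv_g .
\end{equation}
If $k=k(m)$ is such that $e_k/m^2\to\tau$, and $x=x(m)$ is a maximum point of $E_k$, then $m^{-3}\sum_i\delta_{x_i}$ converges weakly to $\gamma(b-\tau)^{3/2}dv_g$.
\end{thm}

We state three consequences. The first removes the smallness assumption of \cite{DH} at the cost of a very thin set of phases.

\begin{cor}[Almost All Phases]\label{Cor1}
For any $(M,g)$ and $a>0$ there is a relatively closed set $Z\subset(-\omega_a,\omega_a)$ of Hausdorff dimension zero, finite if $g$ and $a$ are real analytic, such that the solutions of \eqref{Sys} are bounded in $C^{2,\theta}$, $0<\theta<1$, uniformly for $\omega$ in any compact subset of $(-\omega_a,\omega_a)\setminus Z$.
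\end{cor}

The second describes the resonant phases exactly for generic data.

\begin{cor}[Generic Data]\label{Cor2}
Fix $g$ and take $a$ in a suitable residual set of smooth positive functions, or fix $a$ and take $g$ in a suitable residual subset of a given conformal class. Then there are finitely many resonant phases, and a phase $\omega\ne0$ is resonant if and only if $\omega^2\in\cC$.
\end{cor}

The third concerns the physical case where $a=m^2$ is constant. It follows from the two theorems because adding a constant to $a$ adds the same constant to $E_k$.

\begin{cor}[Constant Mass]\label{Cor3}
There are a closed set $\Sigma\subset(0,+\infty)$ of Hausdorff dimension zero and numbers $\sigma_1<\sigma_2<\cdots$ in $\Sigma$, which depend only on $(M,g)$, with the following properties. When $a=m^2$, a phase $\omega$ is stable in $C^{0,\theta}$ if and only if $m^2-\omega^2\notin\Sigma$. Any $\omega\ne0$ such that $m^2-\omega^2=\sigma_k$ is resonant. Moreover
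$$\sigma_k\sim\Bigl(\frac{k}{\gamma\,\mathrm{Vol}_g(M)}\Bigr)^{2/3}\quad\text{as }k\to+\infty .$$
In particular there are at least $(\gamma+o(1))\mathrm{Vol}_g(M)m^3$ positive resonant phases as $m\to+\infty$.
\end{cor}

Let $S_g$ be the scalar curvature. Suppose that $a-\omega^2\le\frac18S_g$, with strict inequality somewhere if $(M,g)$ is conformally the round sphere. The positive mass theorem \cite{SY} then gives $R_{\omega^2}>0$, see \cite[Lemma 6.3]{DH}. This says that $\omega^2>e_1=\max\cC$. So the phases covered in the critical case in \cite{DH} lie above the whole set $\cC$. On the round sphere, the states of \cite{HW} concentrate at the vertices of a regular polygon on a great circle. By Lemma \ref{LemLarge}, such polygons account for only $O(m)$ phases, whereas Corollary \ref{Cor3} provides a number of order $m^3$.

When $\lambda=0$, every solution has $v\equiv1/q$, and $u$ solves the first equation of \eqref{Sys} with $\omega=0$. In that case all phases are stable in $C^{0,\theta}$ if $0\notin\cC$, and none is stable in $C^\infty$ if $0\in\cC$.

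Two points are left open. We do not compute $\gamma$. We also do not decide whether $\omega$ is resonant, with $a$ unperturbed, when $\omega^2\in\cC$ is inessential or zero.

In Section \ref{SecE} we study the $E_k$'s and discuss earlier work. Section \ref{SecC0} states the analogue of Theorem \ref{Main}(i) for the $C^0$-topology. Section \ref{SecRed} reduces \eqref{Sys} to a finite dimensional problem. The a priori bounds are proved in Section \ref{SecBounds}, and the resonant states are built in Section \ref{SecRes}. Instability and Corollary \ref{Cor2} are proved in Section \ref{SecPert}, and Theorem \ref{Weyl} in Section \ref{SecWeyl}.

\section{Point scatterers and the functions $E_k$}\label{SecE}

The function $G_s$ is symmetric, and it is smooth and positive off the diagonal. Since the dimension is odd, Hadamard's construction \cite{Had} involves no logarithm. For any small $\delta>0$ and any integer $N$ it gives
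\begin{equation}\label{Had}
G_s(y,z)=\frac{A(y,z)}{4\pi d_g(y,z)}+H(y,z),
\end{equation}
where $A$ is smooth, $A=1+O(d_g^2)$, $A=0$ for $d_g\ge\delta$, and $H$ is of class $C^N$. This regularity is joint with respect to $s$, and to any finite number of parameters on which the coefficients depend smoothly. We always take $N$ large. In particular $R_s(y)=H(y,y)$ is smooth in $(y,s)$.

When $g$ and $a$ are analytic, Hadamard's series converges near the diagonal to an exact local fundamental solution, analytic in the pole and in $s$. Its difference with $G_s$ is analytic by elliptic regularity, and so is $G_s$ off the diagonal. Thus $\cM$ is analytic in $(x,s)$ in this case.

For $c\in\R^k$, the resolvent identity gives
\begin{equation}\label{dsM}
\langle\partial_s\cM c,c\rangle=\int_M\psi^2dv_g,\qquad\text{where }\ \psi=\sum_{i=1}^kc_iG_s(x_i,\cdot).
\end{equation}
We also need the behavior of Green's functions for large potentials.

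\begin{lem}\label{LemLarge}
Let $V>0$ be smooth, and for $m\ge1$ let $G^m$ be the Green's function of $\Delta_g+m^2V$. Write $d=d_g(y,z)$. There is $C>0$ such that $G^m(y,z)\le Cd^{-1}e^{-md/C}$. Moreover, for any $L>0$,
$$G^m(y,z)=\frac{e^{-m\sqrt{V(y)}\,d}}{4\pi d}+o(m)$$
as $m\to+\infty$, uniformly for $0<md\le L$. In particular the regular part of $G^m$ at $y$ is $-m\sqrt{V(y)}/4\pi+o(m)$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{LemLarge}]
The heat kernel of $\Delta_g$ is at most $C(1+t^{-3/2})e^{-d^2/Ct}$. We integrate it against $e^{-m^2t\min V}$ and use the maximum principle. This gives the upper bound.

Now let $y_m\to y$, and let $\Gamma_m(\xi)=m^{-1}G^m(y_m,\exp_{y_m}(\xi/m))$. Then $\Gamma_m\le C|\xi|^{-1}e^{-|\xi|/C}$. The function $\Gamma_m-(4\pi|\xi|)^{-1}$ and its Laplacian in the rescaled metric are $O(|\xi|^{-1})$ on bounded sets. This function is therefore bounded in $H^2_{loc}$, hence locally equicontinuous. Any limit of $\Gamma_m$ is a decaying fundamental solution of $\Delta+V(y)$ in $\R^3$, and there is only one. The lemma follows.
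\end{proof}

Let $\rho(x,s)$ be the largest eigenvalue of $\cM(x,s)$. The off-diagonal entries of $\cM$ are positive. By the Perron-Frobenius theorem, $\rho$ is simple, and it is the only eigenvalue with a positive eigenvector.

\begin{lem}\label{LemE}
For $x\in\cX_k$ there is a unique $s=E_k(x)<\Lambda_1$ such that $\rho(x,s)=0$. The function $E_k$ is smooth, and it is analytic if $g$ and $a$ are. If $c$ spans the kernel of $\cM(x,E_k(x))$, then
\begin{equation}\label{GradE}
\nabla E_k(x)=-\frac{\langle\nabla_x\cM c,c\rangle}{\langle\partial_s\cM c,c\rangle}.
\end{equation}
For any $s$ the set $\{E_k\ge s\}$ is compact, and it is empty for $k$ large. Finally, $e_{k+1}<e_k$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{LemE}]
Being simple, $\rho$ is as regular as $\cM$, and $\partial_s\rho>0$ by \eqref{dsM}. Projecting $G_s(y,\cdot)$ on the first eigenfunction we get $\partial_sR_s\ge C^{-1}(\Lambda_1-s)^{-2}$. Hence $\rho\to+\infty$ as $s\to\Lambda_1$. As $s\to-\infty$, the off-diagonal entries decrease, while $R_s\to-\infty$ by Lemma \ref{LemLarge} and comparison with a constant potential. Hence $\rho\to-\infty$. So $E_k$ is well defined, and the implicit function theorem gives its regularity and \eqref{GradE}.

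For $s<\Lambda_1$ we have $E_k(x)\ge s$ if and only if $\cM(x,s)\le0$. This implies $G_s(x_i,x_j)^2\le R_s(x_i)R_s(x_j)$ for $i\ne j$. The mutual distances of the $x_i$'s are then bounded below independently of $k$. This gives compactness and a bound on $k$. Lastly, adding a point to $x$ strictly increases $\rho$, again by Perron-Frobenius. Thus $e_{k+1}<e_k$.
\end{proof}

The number $E_k(x)$ has a physical meaning. If $s=E_k(x)$ and $\cM c=0$ with $c>0$, then $\psi$ in \eqref{dsM} is positive, solves $(\Delta_g+a)\psi=s\psi$ away from the $x_i$'s, and satisfies
$$\psi=\frac{c_i}{4\pi d_g(x_i,\cdot)}+o(1)$$
near $x_i$. This is the boundary condition for a point interaction of infinite scattering length, see \cite{AGHH}. So $E_k(x)$ is the ground state energy of a quantum particle in the potential $a$ with such scatterers at $x_1,\dots,x_k$. The set $\cC$ consists of the energies at which the scatterers can be in equilibrium.

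\medskip The variational reduction of Klein-Gordon-Maxwell systems that we use is due to Benci and Fortunato \cite{BF}. On closed manifolds, besides \cite{DH,HW}, the critical system has been studied in dimension $4$ by Hebey and Truong \cite{HT} and by Druet, Hebey and V\'etois \cite{DHV2}, and in higher dimensions by Thizy \cite{Thi}. For the scalar equation on $3$-manifolds, the description of blow-up goes back to Li and Zhu \cite{LZ}. In dimensions $n\ge4$, blow-up with bounded energy is tied to a pointwise relation between the potential and the scalar curvature, see Druet \cite{Dru} and Robert and V\'etois \cite{RV}. We do not discuss existence for a given phase. For the scalar equation we refer to Bahri and Brezis \cite{BB} and to Chen and Ma \cite{CM}.

\medskip Matrices like \eqref{DefM} appear in Bahri, Li and Rey \cite{BLR}. The work closest to ours, apart from \cite{DH,HW}, concerns the Brezis-Nirenberg problem in domains of $\R^3$. There, K\"onig and Laurain \cite{KL} proved that blow-up points form a critical zero of the extreme eigenvalue of the Green matrix. Del Pino, Dolbeault and Musso \cite{DDM} constructed solutions with one peak, and Musso and Salazar \cite{MS} constructed solutions with several peaks under a nondegeneracy assumption. Lemma \ref{LemNec} below is a counterpart for \eqref{Sys} of the result in \cite{KL}. We read this condition as an equation for critical values, so that Sard's theorem applies. In the construction we treat the phase as an unknown, as is customary for normalized solutions, see for instance \cite{PPVV}. We then need neither symmetry, nor nondegeneracy, nor any knowledge of the second term in the expansion of the energy. The proof of Theorem \ref{Weyl} follows the subadditivity scheme used for optimal point configurations, as in Hardin and Saff \cite{HS}.

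\section{One more stability result}\label{SecC0}

Druet and Laurain \cite{DL} discovered that in dimension $3$ the Pohozaev obstruction resists H\"older perturbations of the potential, but not merely bounded ones. For \eqref{Sys} the difference between the two topologies can be described exactly.

\begin{thm}\label{ThmC0}
Under the assumptions of Theorem \ref{Main}, $\omega$ is stable in $C^0$ if and only if $\omega^2$ is not a value of any $E_k$. Equivalently,
$$\omega^2\notin(-\infty,e_2]\cup\bigl[\min_ME_1,e_1\bigr].$$
\end{thm}

The two conditions agree because $\cX_2$ is connected, $E_2\to-\infty$ at the diagonal, and $e_k<e_2$ for $k\ge3$. In particular the exponent $\theta$ in Theorem \ref{Main} cannot be taken to be zero. Theorem \ref{ThmC0} is proved in Sections \ref{SecBounds} and \ref{SecPert}.

\section{Variational analysis and the reduced energy}\label{SecRed}

For $u\in H^1$, let $\Phi(u)\in H^1$ solve the second equation in \eqref{Sys}. The map $\Phi$ is smooth, since the invertible operator $\Delta_g+\lambda+q^2u^2$ depends smoothly on $u$. We have $0\le\Phi\le1/q$ and
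$$(\Delta_g+\lambda+q^2u^2)\,\Phi'(u)\varphi=2q(1-q\Phi(u))u\varphi,$$
see \cite[Lemma 3.1]{DH}. We set
\begin{equation}\label{DefK}
\cK(u)=\frac q2\int_M\Phi(u)u^2dv_g
=\max_{v\in H^1}\int_M\Bigl(qvu^2-\frac12\bigl(|\nabla v|^2+\lambda v^2+q^2u^2v^2\bigr)\Bigr)dv_g .
\end{equation}
Then $\cK'(u)\varphi=\int_Mq\Phi(u)(2-q\Phi(u))u\varphi\,dv_g$. Let $|\cdot|_*$ be the norm of $L^{12/5}$, and $\|\cdot\|$ that of $H^1$. Since $L^{6/5}\subset H^{-1}$, we have $\|\Phi(u)\|\le C|u|_*^2$ and $\|\Phi'(u)\varphi\|\le C|u|_*|\varphi|_*$. By H\"older's inequality,
\begin{equation}\label{EstK}
\cK(u)\le C|u|_*^4,\qquad|\cK'(u)\varphi|\le C|u|_*^3|\varphi|_*,\qquad|\cK''(u)(\varphi,\varphi)|\le C|u|_*^2|\varphi|_*^2 .
\end{equation}

We allow two kinds of perturbation of $a$. The first is $a_t=a+\sum_lt_lf_l$, where the $f_l$'s are finitely many fixed smooth functions and $t$ is small. The second is the addition of a smooth function $f$ with $\|f\|_{C^0}$ small. No constant below depends on $f$. In this section $G_s$, $\cM$, $A$ and $H$ refer to the operator $P=\Delta_g+a_t-s$. We define
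$$J(u)=\frac12\int_M\bigl(|\nabla u|^2+(a_t-s)u^2\bigr)dv_g-\frac16\int_M(u^+)^6dv_g,$$
$$I(u)=J(u)+\frac12\int_Mfu^2dv_g+s\cK(u).$$
A critical point of $I$ solves $\Delta_gu+\bigl(a_t+f-s(1-q\Phi(u))^2\bigr)u=(u^+)^5$. If $0\le s<\min(a_t+f)$, the potential in this equation is bounded and positive. By the maximum principle and Trudinger's regularity theorem \cite{Tru}, the nonzero critical points $u$ of $I$ then correspond exactly to the solutions $(u,\Phi(u))$ of \eqref{Sys} with potential $a_t+f$ and $\omega^2=s$.

\medskip We fix $k$ and let $(x,c,s)$ vary in a small neighborhood of a compact subset of $\cX_k\times(0,+\infty)^k\times[0,\omega_a^2)$. We choose $\delta$ in \eqref{Had} such that $4\delta$ is less than the injectivity radius and than the mutual distances of the $x_i$'s. For $\eps>0$ small we set
$$\mu_i=\eps c_i^2,\qquad r_i=d_g(x_i,\cdot),\qquad\tilde r_i=(\mu_i^2+r_i^2)^{1/2},\qquad U_i=3^{1/4}\mu_i^{1/2}\tilde r_i^{-1},$$
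and $\tilde r=\min_i\tilde r_i$. Our approximate solution is
\begin{equation}\label{DefW}
W=3^{1/4}\sum_{i=1}^k\mu_i^{1/2}\Bigl(\frac{A(x_i,\cdot)}{\tilde r_i}+4\pi H(x_i,\cdot)\Bigr).
\end{equation}

Differentiating $U_i$ with respect to $x_i$ costs a factor $\eps^{-1}$. We avoid this loss by moving the manifold instead of the points. Near a given configuration $x^0$, choose orthonormal frames at the $x_i$'s which depend smoothly on $x$. Choose also diffeomorphisms $\Psi_x$ of $M$, smooth in $x$, such that $\Psi_{x^0}=\mathrm{Id}$ and $\Psi_x\circ\exp_{x_i^0}=\exp_{x_i}$ on the ball of radius $\delta$ in $\R^3$. After pulling back by $\Psi_x$, the functions $r_i$, $\tilde r_i$, $U_i$ no longer depend on $x$ in $\{r_i\le\delta\}$, and $x$ is a regular parameter in $g$, $a_t$, $A$ and $H$.

We write $\partial$ for any first derivative in $x$, $c$ or $s$ taken after this pull-back. We write $O_1$ for a bound which holds both for a quantity and for its $\partial$-derivatives. We set $\beta=\sqrt3\pi^2/4$ and $\kappa=8\sqrt3\pi^2$.

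\begin{lem}\label{LemW}
For $\eps$ small we have $W>0$ and
\begin{equation}\label{PtW}
W+|\partial W|+\tilde r|\nabla W|\le C\eps^{1/2}\tilde r^{-1}.
\end{equation}
Moreover $J'(W)=O_1(\eps)$ in $H^{-1}$, and $J(W)=k\beta-\kappa\eps\langle\cM c,c\rangle+O_1(\eps^2)$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{LemW}]
Let $B_i=\{r_i<\delta\}$. Outside the $B_i$'s, $W$ equals $4\pi3^{1/4}\eps^{1/2}\psi$, with $\psi$ as in \eqref{dsM}. There $PW=0$ and $W=O_1(\eps^{1/2})$. In $B_i$, since $A=1+O(r_i^2)$ for all values of the parameters,
\begin{equation}\label{Wloc}
W=U_i+b_i,\qquad b_i=4\pi3^{1/4}\eps^{1/2}(\cM c)_i+O_1(\eps^{1/2}r_i).
\end{equation}
The bound \eqref{PtW} is read off from \eqref{DefW}. Positivity follows from \eqref{Wloc} where $r_i\le\eps^{1/2}$. Elsewhere in $B_i$ it follows from $W=4\pi3^{1/4}\eps^{1/2}\bigl(\psi+O(\eps^2r_i^{-3})\bigr)$.

We now work in normal coordinates at $x_i$ and drop the index $i$. For a radial function $\phi$,
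$$P(A\phi)=-A\Bigl(\phi''+\frac2r\phi'\Bigr)-\frac{\phi'}{r}\,T+\phi\,PA,\qquad T=r\Bigl(2\frac{\partial A}{\partial r}+A\frac{\partial\log\sqrt{|g|}}{\partial r}\Bigr).$$
The function $T$ is smooth and $T=O_1(r^2)$. We apply the formula to $\phi=1/\tilde r$ and to $\phi=1/r$, subtract, and use $PG_s=0$ off the pole. We get in $B_i$
\begin{align*}
PW&=AU^5+3^{1/4}\mu^{1/2}\Bigl(T(\tilde r^{-3}-r^{-3})+(PA)(\tilde r^{-1}-r^{-1})\Bigr)\\
&=U^5+O_1\bigl(\eps^{5/2}r^{-1}\tilde r^{-2}\bigr).
\end{align*}
Since $b=O_1(\eps^{1/2})$ and $\eps^{1/2}\le CU$ in $B_i$, we also have $W^5=U^5+O_1(\eps^{1/2}U^4)$. The $L^{6/5}$-norms of $\eps^{5/2}r^{-1}\tilde r^{-2}$ and $\eps^{1/2}U^4$ are $O(\eps^2)$ and $O(\eps)$. This proves the bound on $J'(W)$.

For the energy, note that the integrals over $B_i$ of
$$\eps^{5/2}r^{-1}\tilde r^{-2}U,\qquad\eps U^4,\qquad\eps^{1/2}rU^5,\qquad r^2U^6$$
are all $O(\eps^2)$. Hence
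$$J(W)=\sum_i\int_{B_i}\Bigl(\frac13U_i^6-\frac12U_i^5b_i\Bigr)dv_g+O_1(\eps^2).$$
With the same error we may replace $b_i$ by its constant term in \eqref{Wloc}, $dv_g$ by the Lebesgue measure, and $B_i$ by $\R^3$. It remains to use $\int_{\R^3}U_i^6=3\beta$ and $\int_{\R^3}U_i^5=4\pi3^{1/4}\eps^{1/2}c_i$.
\end{proof}

The next lemma is a Lyapunov-Schmidt reduction. Its point is the $C^1$-estimate in (c), which serves both for the bounds and for the constructions.

\begin{lem}\label{LemRed}
For $\eps$, $|t|$ and $\|f\|_{C^0}$ small, there is $w\in H^1$, of class $C^1$ in $(x,c,s,t)$, such that
$$\|w\|\le C\bigl(\eps+\eps^{1/2}\|f\|_{C^0}\bigr),$$
and such that $F=I(W+w)$ has the following properties.

(a) $W+w$ is a critical point of $I$ if and only if $\nabla_{x,c}F=0$.

(b) There is $\eta_0>0$, independent of $\eps$, such that any critical point $u$ of $I$ with $\|u-W(x',c')\|=\eta\le\eta_0$ is equal to $W+w$ at some $(x,c)$ with $d_g(x_i,x_i')\le C\eta\eps$ and $|c-c'|\le C\eta$.

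(c) We have $F=k\beta-\kappa\eps\bigl(\langle\cM c,c\rangle+\mathcal R\bigr)$, where, for any $\theta\in(0,1)$,
$$|\nabla_{c,s}\mathcal R|\le C\bigl(\eps+\|f\|_{C^0}\bigr),\qquad|\nabla_x\mathcal R|\le C_\theta\bigl(\eps+\|f\|_{C^{0,\theta}}\bigr).$$
\end{lem}

\begin{proof}[Proof of Lemma \ref{LemRed}]
In normal coordinates $\xi$ at $x_i$, let $Z_{i0}=\mu_i\,\partial U_i/\partial\mu_i$ and $Z_{ij}=\mu_i\,\partial U_i/\partial\xi_j$ for $j=1,2,3$. Let $\chi_i$ be a radial cutoff, supported in $B_i$ and equal to $1$ on $\{r_i\le\delta/2\}$. Set $\zeta_{ij}=\chi_iU_i^4Z_{ij}$. We solve for $(w,\ell)\in H^1\times\R^{4k}$ the system
\begin{equation}\label{Proj}
I'(W+w)=\sum_{i,j}\ell_{ij}\zeta_{ij},\qquad\int_M\zeta_{ij}w\,dv_g=0\ \text{ for all }i,j.
\end{equation}

We claim that the linear map
$$(w,\ell)\mapsto\Bigl(Pw-5W^4w-\sum\ell_{ij}\zeta_{ij},\ \Bigl(\int_M\zeta_{ij}w\,dv_g\Bigr)_{i,j}\Bigr)$$
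into $H^{-1}\times\R^{4k}$ has a uniformly bounded inverse. It is Fredholm of index zero, so it suffices to rule out a sequence with $\eps\to0$ and $\|w\|+|\ell|=1$ whose image tends to zero. Rescaling at $x_i$, we get a weak limit $w_i\in\dot H^1(\R^3)$ such that
$$\Delta w_i-5U^4w_i=\sum_j\ell_{ij}U^4Z_j,\qquad\int_{\R^3}U^4Z_jw_i=0 .$$
Here $U$ and $Z_j$ are the Euclidean functions with $\mu=1$, and $\ell$ stands for its limit. The kernel of $\Delta-5U^4$ in $\dot H^1(\R^3)$ is spanned by the $Z_j$'s, see \cite{BE}. Testing with $Z_j$ gives $\ell=0$, and then $w_i=0$. Hence $\int_MW^4w^2dv_g\to0$. Testing with $w$ and using the coercivity of $P$, we get $\|w\|\to0$. This contradiction proves the claim.

Set $\sigma=\eps+\eps^{1/2}\|f\|_{C^0}$. By \eqref{PtW}, $|W|_*\le C\eps^{1/2}$. Then Lemma \ref{LemW} and \eqref{EstK} give $\|I'(W)\|_{H^{-1}}\le C\sigma$. Also, for $\|w\|\le1$, the norm of $I''(W+w)-J''(W)$ is at most $C(\|w\|+\eps+\|f\|_{C^0})$. By the contraction principle, \eqref{Proj} has a unique solution in a ball of radius independent of $\eps$, and
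$$\|w\|+|\ell|\le C\sigma .$$
It is $C^1$ in the parameters by the implicit function theorem.

Let $D$ range over the $4k$ derivatives $\mu_i\,\partial/\partial\mu_i$ and $\mu_i\,\partial/\partial x_i$, taken without pull-back. The matrix $\bigl(\int_M\zeta_{ij}DW\,dv_g\bigr)$ tends to a fixed invertible diagonal matrix as $\eps\to0$, and the $D\zeta_{ij}$'s are bounded in $L^{6/5}$. Differentiating the constraints in \eqref{Proj}, we find
$$DF=\sum_{i,j}\ell_{ij}\int_M\bigl(\zeta_{ij}DW-wD\zeta_{ij}\bigr)dv_g .$$
So $\nabla_{x,c}F=0$ if and only if $\ell=0$. This is (a).

For (b), consider the map $(x,c)\mapsto\bigl(\int_M\zeta_{ij}(u-W)dv_g\bigr)_{i,j}$ in the variables $\log\mu_i$ and $x_i/\mu_i'$. It is $O(\eta)$ at $(x',c')$. By the same two facts, its Jacobian is close to a fixed invertible matrix in a ball of small fixed radius. It therefore vanishes at a point within distance $C\eta$. There $(u-W,0)$ solves \eqref{Proj}, and (b) follows from uniqueness.

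We now prove (c), working after pull-back by $\Psi_x$. The implicit function theorem applies equally to the pulled-back system. Let $u=W+w$, and let $\partial^0$ denote the $\partial$-derivative with $w$ held fixed. Differentiating the constraints again gives
$$\partial F=\partial^0\bigl[I(W+w)\bigr]-\sum_{i,j}\ell_{ij}\int_Mw\,\partial(\zeta_{ij}dv_g).$$
The last sum is $O(\sigma^2)$. We treat the three terms of $I$ in turn.

By Taylor's formula,
$$J(W+w)=J(W)+J'(W)w+\int_0^1(1-z)J''(W+zw)(w,w)\,dz .$$
By \eqref{PtW}, $\partial W$ is bounded in $L^6$. With Lemma \ref{LemW} we get
$$\partial^0\bigl[J(W+w)\bigr]=-\kappa\eps\,\partial\langle\cM c,c\rangle+O(\eps^2+\eps\sigma+\sigma^2).$$

Next, $|u|_*+|\partial W|_*\le C\eps^{1/2}$. The derivative of $\cK$ with respect to the metric is obtained by differentiating the last integral in \eqref{DefK} at $v=\Phi(u)$, and so it is $O(|u|_*^4)$. With \eqref{EstK} we get $\partial^0[s\cK(u)]=O(\eps^2)$.

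Finally, the $\partial^0$-derivative of $\frac12\int_Mfu^2dv_g$ at $x^0$ is
$$\int_Mfu\,\partial W\,dv_g-\int_Mfu\,\langle Y,\nabla u\rangle\,dv_g .$$
Here $Y=0$ for a derivative in $c$ or $s$, and $Y$ is the smooth vector field $\partial\Psi_x/\partial x$ for a derivative in $x$. The first integral is $O(\eps\|f\|_{C^0})$. In the second we write $f=\bar f+(f-\bar f)$, with $\bar f=\sum_if(x_i)\chi_i$. After an integration by parts, $\bar f$ contributes $O(\eps\|f\|_{C^0})$. We have $|f-\bar f|\le C\|f\|_{C^{0,\theta}}\tilde r^{\,\theta}$. By \eqref{PtW} and $\|w\|\le C\eps^{1/2}$,
$$\int_M\tilde r^{\,\theta}|u||\nabla u|\,dv_g\le C\eps\int_M\tilde r^{\,\theta-3}dv_g+C\|w\|\bigl(\|W\|_{L^2}+\|\nabla W\|_{L^{6/5}}+\|w\|\bigr)\le C_\theta\eps .$$
Since $\sigma^2\le C\eps(\eps+\|f\|_{C^0})$, these estimates prove (c).
\end{proof}

\section{Proof of the a priori bounds}\label{SecBounds}

We use the following description of blow-up. It is proved in \cite[Sections 5 and 6]{DH}: see Lemmas 5.1, 5.2 and 6.1 there, the proof of Lemma 6.2, and the beginning of the proof of the main theorem. It is obtained before any smallness of $a$ is used. The potential enters only through its $L^\infty$-bound, so that $a$ may vary along the sequence, see \cite[Section 7]{DH} and \cite{DHV1}. Our scales are $\sqrt3$ times those of \cite{DH}.

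\begin{lem}[Druet and Hebey]\label{LemDH}
Let $u_\alpha>0$ be smooth solutions of $\Delta_gu_\alpha+h_\alpha u_\alpha=u_\alpha^5$, with $(h_\alpha)_\alpha$ bounded in $L^\infty$ and $\max_Mu_\alpha\to+\infty$. After passing to a subsequence, there are $k\ge1$, points $x_{i,\alpha}'$ converging to $k$ distinct points, scales $\mu_{i,\alpha}\to0$, and $\delta_0,C>0$, such that
\begin{gather*}
\mu_{i,\alpha}^{1/2}u_\alpha\bigl(\exp_{x_{i,\alpha}'}(\mu_{i,\alpha}\xi)\bigr)\to3^{1/4}(1+|\xi|^2)^{-1/2}\quad\text{in }C^1_{loc}(\R^3),\\
u_\alpha\le C\mu_{i,\alpha}^{1/2}\,d_g(x_{i,\alpha}',\cdot)^{-1}\quad\text{in }B_{x_{i,\alpha}'}(\delta_0),
\end{gather*}
and $u_\alpha\le C\max_i\mu_{i,\alpha}^{1/2}$ outside these balls.
\end{lem}

Together with Lemma \ref{LemRed}, this locates the blow-up points quantitatively.

\begin{lem}\label{LemNec}
Let $(u_\alpha,v_\alpha)$ solve \eqref{Sys} with smooth potentials $a_\alpha\to a$ in $C^0$ and phases $\omega_\alpha\to\omega\in(-\omega_a,\omega_a)$. Suppose that $\max_Mu_\alpha\to+\infty$. After passing to a subsequence, there are $k\ge1$ and $x_\alpha\to x$ in $\cX_k$ such that
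\begin{align}
|E_k(x_\alpha)-\omega_\alpha^2|&\le C\bigl((\max_Mu_\alpha)^{-2}+\|a_\alpha-a\|_{C^0}\bigr),\label{Nec1}\\
|\nabla E_k(x_\alpha)|&\le C_\theta\bigl((\max_Mu_\alpha)^{-2}+\|a_\alpha-a\|_{C^{0,\theta}}\bigr).\label{Nec2}
\end{align}
Here $E_k$ is the function attached to $a$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{LemNec}]
Since $0\le v_\alpha\le1/q$, Lemma \ref{LemDH} applies with $h_\alpha=a_\alpha-\omega_\alpha^2(qv_\alpha-1)^2$. For a large constant $\Lambda$ we have $(\Delta_g+\Lambda)u_\alpha\ge u_\alpha^5$. The Green's function of $\Delta_g+\Lambda$ has a positive lower bound, so
$$\min_Mu_\alpha\ge C^{-1}\int_Mu_\alpha^5dv_g\ge C^{-2}\max_j\mu_{j,\alpha}^{1/2}.$$
Comparing with the upper bound at distance $\delta_0/2$ from $x_{i,\alpha}'$, we see that all the scales are comparable.

We set $\eps=\mu_{1,\alpha}$, $c_i'=(\mu_{i,\alpha}/\eps)^{1/2}$, $s=\omega_\alpha^2$, $t=0$ and $f=a_\alpha-a$. The parameters stay in a compact set as in Section \ref{SecRed}, and $\max_Mu_\alpha$ is comparable to $\eps^{-1/2}$. Let $W=W(x_\alpha',c')$. By Lemma \ref{LemDH}, \eqref{PtW} and \eqref{Wloc}, $u_\alpha-W\to0$ in $L^6$ and $u_\alpha\to0$ in $L^2$. By the equation and Lemma \ref{LemW}, $P(u_\alpha-W)\to0$ in $H^{-1}$. Hence $\|u_\alpha-W\|\to0$.

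By Lemma \ref{LemRed}, $F$ has a critical point $(x_\alpha,c_\alpha)$ close to $(x_\alpha',c')$. Write $\eta_1=\eps+\|f\|_{C^0}$ and $\eta_2=\eps+\|f\|_{C^{0,\theta}}$. At $(x_\alpha,s)$ we then have
$$|\cM c_\alpha|\le C\eta_1,\qquad|\langle\nabla_x\cM c_\alpha,c_\alpha\rangle|\le C_\theta\eta_2 .$$
Let $p_\alpha$ be the positive unit eigenvector of $\cM(x_\alpha,s)$. The components of $c_\alpha$ are bounded below, so $\langle c_\alpha,p_\alpha\rangle\ge C^{-1}$. Pairing $\cM c_\alpha$ with $p_\alpha$ gives $|\rho(x_\alpha,s)|\le C\eta_1$. The other eigenvalues stay away from zero, since $\rho$ is simple in the limit. Hence $c_\alpha=\langle c_\alpha,p_\alpha\rangle p_\alpha+O(\eta_1)$, and
$$|\nabla_x\rho(x_\alpha,s)|=|\langle\nabla_x\cM p_\alpha,p_\alpha\rangle|\le C_\theta\eta_2 .$$
In the limit $\rho(x,\omega^2)=0$, and $\partial_s\rho>0$ there. So the bound on $\rho$ gives \eqref{Nec1}. Then \eqref{Nec2} follows from \eqref{GradE}.
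\end{proof}

\begin{proof}[Proof of the stability parts of Theorems \ref{Main}(i) and \ref{ThmC0}]
If $\omega$ is not stable in $C^0$, then \eqref{Nec1} gives $E_k(x)=\omega^2$. If $\omega$ is not stable in $C^{0,\theta}$, then \eqref{Nec2} gives in addition $\nabla E_k(x)=0$, so that $\omega^2\in\cC$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}(iii) and Corollary \ref{Cor1}]
By Lemma \ref{LemE}, $\cC\cap[0,+\infty)$ consists of the critical values of finitely many smooth functions on the compact sets $\{E_k\ge0\}$. It is thus compact. The critical values of a $C^j$ function of $3k$ variables have zero Hausdorff measure in dimension $3k/j$, see \cite[Theorem 3.4.3]{Fed}. Since $j$ is arbitrary, the dimension is zero.

Suppose that $E_k$ is analytic or Morse. Near any critical point $x$ we have
\begin{equation}\label{Loj}
|E_k(x')-E_k(x)|\le C|\nabla E_k(x')|,
\end{equation}
by the {\L}ojasiewicz inequality \cite{Loj} in the first case and by Taylor's formula in the second. So $E_k$ is locally constant on its critical set, and finiteness follows by compactness.

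If \eqref{Resolv} were false, there would be solutions with $\omega_\alpha\in K$, $\max u_\alpha\to+\infty$, and $\mathrm{dist}(\omega_\alpha^2,\cC)(\max u_\alpha)^2\to+\infty$. We apply Lemma \ref{LemNec} with $a_\alpha=a$. The limit $x$ is a critical point of $E_k$, and \eqref{Nec1}--\eqref{Loj} give $|\omega_\alpha^2-E_k(x)|\le C(\max u_\alpha)^{-2}$. This is a contradiction.

For Corollary \ref{Cor1} we take $Z=\{\omega:\omega^2\in\cC\}$. Stability gives an $L^\infty$-bound for $u$ on compact sets of phases disjoint from $Z$. Since $0\le v\le1/q$, the $L^p$ and Schauder estimates give the $C^{2,\theta}$-bound.
\end{proof}

\section{Construction of resonant states}\label{SecRes}

Here $t=0$ and $f=0$. At fixed $s$, the leading term of $F$ is homogeneous in $c$ and does not determine the size of the peaks. We therefore fix $\eps$ and let $s$ be an unknown.

\begin{proof}[Proof of Theorem \ref{Main}(ii)]
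We define
$$\cF_\eps(x,c,s)=s+\frac{F-k\beta}{\kappa\eps},\qquad\cF_0(x,c,s)=s-\langle\cM(x,s)c,c\rangle .$$
By Lemma \ref{LemRed}, $\nabla\cF_\eps\to\nabla\cF_0$ uniformly on compact subsets of $\cX_k\times(0,+\infty)^k\times(0,\omega_a^2)$. Moreover any critical point of $\cF_\eps$ gives a solution of \eqref{Sys} with potential $a$ and phase $\pm\sqrt s$.

Fix $x$. The critical points of $\cF_0$ in $(c,s)$ are given by $\cM c=0$ and $\langle\partial_s\cM c,c\rangle=1$. Since $c$ is positive there is exactly one, $(c(x),E_k(x))$, and the critical value is $E_k(x)$. It is nondegenerate. Indeed, a vector $(\dot c,\dot s)$ in the kernel of the Hessian satisfies
$$\cM\dot c+\dot s\,\partial_s\cM c=0,\qquad2\langle\partial_s\cM c,\dot c\rangle+\dot s\langle\partial_s^2\cM c,c\rangle=0 .$$
Pairing the first equation with $c$ gives $\dot s=0$. Then $\dot c$ is a multiple of $c$, and the second equation gives $\dot c=0$.

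Choose regular values $0<s_-<\omega^2<s_+<\omega_a^2$ which satisfy \eqref{Ess}. The set $Q=\{s_-\le E_k\le s_+\}$ is a compact manifold with boundary. By the Morse lemma with parameters, there are Euclidean vector bundles $V_\pm$ over a neighborhood of $Q$, and fiber coordinates $(y_+,y_-)\in V_+\oplus V_-$ centered at $(c(x),E_k(x))$, in which
$$\cF_0=E_k(x)+|y_+|^2-|y_-|^2 .$$
For $r>0$ small we set
$$\cN=\{x\in Q,\ |y_+|\le r,\ |y_-|\le r\},\qquad\cN^+=\cN\cap\bigl(\{E_k=s_+\}\cup\{|y_+|=r\}\bigr).$$
By the Thom isomorphism and excision, $H_*(\cN,\cN^+;\mathbb Z_2)$ is the group in \eqref{Ess}, up to a shift of degrees. It is therefore nonzero.

Let $Y_0$ be the sum of the vertical field $(y_+,-y_-)$ and of the horizontal lift of $\nabla E_k$ for metric connections on $V_\pm$. It points strictly outward along the two faces which form $\cN^+$, and strictly inward along the two other faces. On $\partial\cN$,
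$$d\cF_0(Y_0)=|\nabla E_k|^2+2|y_+|^2+2|y_-|^2>0 .$$
Hence $d\cF_\eps(Y_0)>0$ near $\partial\cN$ for $\eps$ small.

Suppose that $\cF_\eps$ has no critical point in $\cN$. A partition of unity then gives a smooth field $Y$, equal to $Y_0$ near $\partial\cN$, with $d\cF_\eps(Y)>0$ on $\cN$. As $\cN$ is compact, every orbit of $Y$ leaves $\cN$ in finite time. The set of points which leave immediately is the closed set $\cN^+$. By Wa\.zewski's principle \cite{Con}, the flow deforms $\cN$ onto $\cN^+$, keeping $\cN^+$ fixed. This contradicts $H_*(\cN,\cN^+;\mathbb Z_2)\ne0$.

Thus $\cF_\eps$ has a critical point $(x_\eps,c_\eps,s_\eps)$ in $\cN$ for all small $\eps$. Along a subsequence these points converge to a critical point of $\cF_0$. That is, $x_\eps\to x\in Q$ with $\nabla E_k(x)=0$, and $s_\eps\to E_k(x)$. The solutions $u_\eps=W+w$ satisfy $u_\eps^6dv_g\rightharpoonup3\beta\sum_i\delta_{x_i}$, and so $\max_Mu_\eps\to+\infty$. We conclude by letting $s_\pm\to\omega^2$ and taking a diagonal sequence.
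\end{proof}

\section{Perturbations of the mass potential}\label{SecPert}

We fix $x\in\cX_k$, $s=E_k(x)$, and a positive vector $c$ with $\cM(x,s)c=0$. Let $\psi$ be as in \eqref{dsM}. Let $\mathcal D$ be the space of smooth functions on $M$ which vanish near the $x_i$'s. For $f\in\mathcal D$ small in $C^0$, let $\cM^f$ be the matrix \eqref{DefM} for the potential $a+f$. We define two maps with values in $\R^k\times\R^{3k}$ by
\begin{align*}
\Gamma(f)&=\bigl(\cM^fc,\ \langle\nabla_x\cM^fc,c\rangle\bigr),\\
\cL(f)&=\Bigl(\int_Mf\,G_s(x_i,\cdot)\psi\,dv_g,\ \ 2c_i\int_Mf\,\nabla_{x_i}G_s(x_i,\cdot)\psi\,dv_g\Bigr)_{1\le i\le k}.
\end{align*}
By \eqref{GradE}, if $\Gamma(f)=0$ then $x$ is a critical point, at the level $s$, of the function $E_k$ attached to $a+f$.

\begin{lem}\label{LemPert}
We have $\Gamma(f)=\Gamma(0)-\cL(f)+O(\|f\|_{C^0}^2)$. The map $\cL$ is onto $\R^{4k}$, even when restricted to the functions $f=4(a-s)\varphi-\Delta_g\varphi$ with $\varphi\in\mathcal D$.
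\end{lem}

\begin{proof}[Proof of Lemma \ref{LemPert}]
Let $G^f$ and $\psi^f$ be the analogues of $G_s$ and $\psi$ for $a+f$. The difference
$$G^f(y,z)-G_s(y,z)=-\int_MG_s(y,\cdot)fG^f(\cdot,z)\,dv_g$$
is symmetric, and it is smooth for $y,z$ near the $x_i$'s. So $\Gamma(0)-\Gamma(f)$ is given by the formula for $\cL(f)$, with $\psi^f$ in place of $\psi$. Since the Green's functions are bounded in $L^2$, we have $\|\psi^f-\psi\|_{L^\infty}\le C\|f\|_{C^0}$. Since $G_s(x_i,\cdot)$ and $\nabla_{x_i}G_s(x_i,\cdot)$ are integrable, the expansion follows.

If the restricted map were not onto, there would be a nontrivial linear combination $\Xi$ of the $G_s(x_i,\cdot)$'s and of the components of the $\nabla_{x_i}G_s(x_i,\cdot)$'s such that
$$\bigl(\Delta_g-4(a-s)\bigr)(\Xi\psi)=0$$
away from the $x_i$'s. By \eqref{Had}, in normal coordinates at some $x_i$, the leading term of $\Xi\psi$ is either $\langle p,\xi\rangle|\xi|^{-4}$ with $p\ne0$, or a nonzero multiple of $|\xi|^{-2}$. The expansion can be differentiated twice. Neither of these functions is harmonic in $\R^3\setminus\{0\}$, and this is a contradiction.
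\end{proof}

We choose $f_1,\dots,f_{4k}\in\mathcal D$ such that $\cL(\sum_lt_lf_l)=t$ for all $t\in\R^{4k}$.

\begin{proof}[Proof of the instability part of Theorem \ref{Main}(i)]
Let $x$ be a critical point of $E_k$ with $E_k(x)=s=\omega^2$. Then $\Gamma(0)=0$. We apply Lemma \ref{LemRed} with $a_t=a+\sum_lt_lf_l$ and $f=0$, keeping $(x,c,s)$ fixed. With Lemma \ref{LemPert} we get
$$\frac1{\kappa\eps}\Bigl(\frac12\nabla_cF,\nabla_xF\Bigr)=t+O(|t|^2+\eps).$$
The left-hand side is continuous in $t$. By Brouwer's theorem it vanishes at some $t_\eps=O(\eps)$. So \eqref{Sys}, with phase $\omega$ and potential $a_{t_\eps}$, has a solution with $u=W+w$. As $\eps\to0$, $a_{t_\eps}\to a$ in $C^\infty$ and $\max_Mu\to+\infty$.
\end{proof}

\begin{proof}[Proof of the instability part of Theorem \ref{ThmC0}]
Now we only assume that $E_k(x)=s=\omega^2$, so that the first $k$ components of $\Gamma(0)$ vanish. For $L$ large, let $\chi_L:\R\to[0,1]$ be smooth, supported in $[e^{-L}/2,\delta]$, and equal to $1$ on $[e^{-L},\delta/2]$. In normal coordinates at $x_i$ we set $f_{ij}=\chi_L(|\xi|)\xi_j/|\xi|$ for $j=1,2,3$. By \eqref{Had},
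$$\nabla_{x_i}G_s(x_i,\cdot)\,\psi=\frac{c_i\,\xi}{16\pi^2|\xi|^4}+O(|\xi|^{-2}).$$
So the $(i,j)$ entry in the second component of $\cL(f_{ij})$ is a fixed positive multiple of $L$, up to $O(1)$. All other entries of $\cL(f_{ij})$ are $O(1)$. Hence there is a combination $f_0$ of the $f_{ij}$'s such that $\|f_0\|_{C^0}=O(1/L)$ and $\cL(f_0)=\Gamma(0)+O(1/L)$. By Lemma \ref{LemPert},
$$\Gamma\Bigl(f_0+\sum_lt_lf_l\Bigr)=-t+O(|t|^2+1/L).$$
By Brouwer's theorem this vanishes at some $t=O(1/L)$.

We have thus found smooth potentials, arbitrarily close to $a$ in $C^0$, for which $\omega^2$ is a critical value of $E_k$. For each of them $\omega$ is not stable in $C^\infty$. A diagonal sequence shows that $\omega$ is not stable in $C^0$ for the potential $a$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor2}]
By Theorem \ref{Main} and Baire's theorem, it suffices to prove the following. For a compact set $K\subset\cX_k$, the data for which $E_k$ has no degenerate critical point in $K$ form an open dense set. Openness follows from \eqref{Had} and continuity.

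Let $x\in K$ be a critical point. By Lemma \ref{LemPert}, we can vary $a$ so that $\cM c$ is unchanged to first order, while $\langle\nabla_x\cM c,c\rangle$ has any prescribed variation. Then $E_k(x)$ and the kernel of $\cM$ are unchanged to first order. By \eqref{GradE}, the variation of $\nabla E_k(x)$ is arbitrary.

The same holds for conformal variations of $g$. Let $\phi=1+z\varphi$, with $\varphi\in\mathcal D$ and $z$ small. The quadratic form of $\Delta_{\phi^4g}+a-s$ at $u$ equals that of $\Delta_g+(a-s)\phi^4-\phi^{-1}\Delta_g\phi$ at $\phi u$. Since $\phi=1$ near the $x_i$'s, the two operators have the same matrix \eqref{DefM} near $x$. To first order in $z$, this is the perturbation $f=4(a-s)\varphi-\Delta_g\varphi$ in Lemma \ref{LemPert}.

In both cases, by compactness, there is a finite dimensional family of variations for which $\nabla E_k$, as a function of $x$ near $K$ and of the small parameters, is transverse to the zero section. Density follows from the parametric transversality theorem.
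\end{proof}

\section{Proof of Theorem \ref{Weyl}}\label{SecWeyl}

Let $\phi(r)=e^{-r}/r$. We call a finite set $S\subset\R^3$ \emph{admissible} if the matrix with zero diagonal and entries $\phi(|y-z|)$, for $y\ne z$ in $S$, has largest eigenvalue at most $1$. We use repeatedly that the largest eigenvalue of a symmetric matrix with nonnegative entries is nondecreasing in the entries, and is at most the largest row sum. We also use
\begin{equation}\label{Dil}
\phi(r')\le(1+\eta)^{-1}\phi(r)\quad\text{when }r'\ge(1+\eta)r .
\end{equation}

Subsets of admissible sets are admissible. In particular, two points of an admissible set are more than $1/2$ apart. Let $N(L)$ be the largest cardinality of an admissible subset of a cube of side $L$. Covering a large cube by smaller ones, we get $N(L')\le\lceil L'/L\rceil^3N(L)$. Hence the limit
\begin{equation}\label{DefGamma}
\gamma=\lim_{L\to+\infty}\frac{N(L)}{L^3}
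\end{equation}
exists and is finite. It is positive, because the finite subsets of a sufficiently sparse cubic lattice are admissible.

Let $V=b-\tau$ and $\hat g=Vg$, so that $dv_{\hat g}=V^{3/2}dv_g$. For $x\in\cX_k$ we set
$$r_{ij}=m\,d_{\hat g}(x_i,x_j),\qquad\hat\cM_{ij}=\frac{4\pi\,\cM_{ij}(x,m^2\tau)}{m\,V(x_i)^{1/4}V(x_j)^{1/4}} .$$
By Lemma \ref{LemLarge}, as $m\to+\infty$, uniformly in $k$ and $x$, and for $i\ne j$,
\begin{equation}\label{Mhat}
\hat\cM_{ii}=-1+o(1),\qquad\hat\cM_{ij}=(1+o(1))\phi(r_{ij}),\qquad\hat\cM_{ij}\le Cr_{ij}^{-1}e^{-r_{ij}/C}.
\end{equation}
The second relation holds as long as $r_{ij}$ stays bounded. We call $x$ \emph{allowed} if $\hat\cM\le0$, that is, if $E_k(x)\ge m^2\tau$. Since the $e_k$'s decrease, the number counted in \eqref{WeylEq} is the largest size of an allowed configuration. Given $\eta>0$, we call a \emph{box} the image of a closed Euclidean cube by a chart which is $(1+\eta)$-bi-Lipschitz for $d_{\hat g}$.

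\medskip We first prove that for any compact $\Omega\subset M$, and any allowed configurations $x=x(m)$,
\begin{equation}\label{Upper}
\limsup_{m\to+\infty}m^{-3}\,\#\{i:x_i\in\Omega\}\le\gamma\,\mathrm{Vol}_{\hat g}(\Omega).
\end{equation}
We cover $\Omega$ by finitely many boxes of total Euclidean volume at most $(1+\eta)^3(\mathrm{Vol}_{\hat g}(\Omega)+\eta)$. We cover each box by a grid of cubes of side $L/m$. Consider the $x_i$'s in one of these cubes. The corresponding submatrix of $\hat\cM$ is nonpositive. By \eqref{Mhat}, the matrix of the $\phi(r_{ij})$'s then has largest eigenvalue at most $1+o(1)$.

We multiply the coordinates of these points by $(1+\eta)^2m$. The new Euclidean distances are at least $(1+\eta)r_{ij}$. By \eqref{Dil}, the new set is admissible for $m$ large. So each small cube contains at most $N((1+\eta)^2L)$ of the $x_i$'s. We sum over the cubes, and let $m\to+\infty$, then $L\to+\infty$, then $\eta\to0$. This proves \eqref{Upper}.

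\medskip For the lower bound, we choose finitely many disjoint boxes of total Euclidean volume at least $(1+\eta)^{-4}\mathrm{Vol}_{\hat g}(M)$. In each box we place a grid of cubes of side $(1+\eta)^2L/m$, separated by corridors of width $D/m$, where $D$ is large. In each cube we put a copy, scaled by $(1+\eta)^2/m$, of an admissible set with $N(L)$ points.

By \eqref{Dil} and \eqref{Mhat}, the diagonal block of $\hat\cM$ attached to one cube has largest eigenvalue at most $(1+\eta)^{-1}-1+o(1)$. All the $r_{ij}$'s are at least $1/2$. So for given $i$, at most $C(1+r)^3$ indices $j$ satisfy $r_{ij}\le r$. For $m$ large, points in different cubes satisfy $r_{ij}\ge D/(1+\eta)$. By \eqref{Mhat}, the entries outside the diagonal blocks therefore have row sums at most $C'e^{-D/C'}$, where $C'$ is independent of $L$, $D$ and $m$.

We fix $D$, depending on $\eta$, such that $C'e^{-D/C'}<1-(1+\eta)^{-1}$. The configuration is then allowed for $m$ large. Its size is at least
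$$\bigl(1+o(1)\bigr)\,\frac{m^3\,\mathrm{Vol}_{\hat g}(M)}{(1+\eta)^4}\,\frac{N(L)}{\bigl((1+\eta)^2L+D\bigr)^3}.$$
We let $L\to+\infty$ and then $\eta\to0$. Together with \eqref{Upper} for $\Omega=M$, this proves \eqref{WeylEq}.

\medskip Finally, let $e_k/m^2\to\tau$, and let $x$ be a maximum point of $E_k$. Applying \eqref{WeylEq} to values slightly above and slightly below $\tau$, we get $k/m^3\to\gamma\int_M(b-\tau)^{3/2}dv_g$. For any $\tau'<\tau$, the configuration $x$ is allowed at the level $\tau'$ when $m$ is large. We use \eqref{Upper} at this level and let $\tau'\to\tau$. This gives
$$\limsup_{m\to+\infty}m^{-3}\,\#\{i:x_i\in\Omega\}\le\gamma\int_\Omega(b-\tau)^{3/2}dv_g$$
for all compact $\Omega\subset M$. Since the total masses converge, the measures converge weakly. Theorem \ref{Weyl} is proved.

\end{document}
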